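\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\modd}{\operatorname{mod}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ta}{\tilde{\alpha}}

\begin{document}

\title[Contractions of Volume Forms and the Modular Class]
{Contractions of Volume Forms and the Modular Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Ginzburg and Golubev on the
modular class of a Poisson manifold. The formula for the determinant of the
linear holonomy is obtained by contracting a volume form with a power of the
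Poisson tensor and taking one Lie derivative.

A second contraction, followed again by one Lie derivative, shows that the
modular class is preserved by Morita equivalence. No local unimodularity is
assumed.
\end{abstract}

\maketitle

\section{Introduction}

The modular vector field of a Poisson manifold records the rate at which
Hamiltonian flows rescale a volume form $\mu$, \cite{Ko,We}. If an operation
is linear over functions and commutes with these flows, then the form it
produces from $\mu$ is rescaled at the same rate. In this note we derive both
theorems of Ginzburg and Golubev, \cite{GG}, from this observation.

The first theorem expresses the determinant of the linear holonomy along a
cotangent loop through the integral of the modular class (Theorem
\ref{thm:main}). The proof in \cite{GG} applies Liouville's formula to the
full linearized flow, separates the leafwise and normal blocks, and removes
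the former by a second Liouville theorem on the leaf. The holonomy itself is
shown there to be well defined by means of the splitting theorem and a
localization argument. Caseiro and Fernandes, \cite{CF}, extend the formula to
Poisson submanifolds using characteristic classes of Lie algebroid
representations.

We work instead with the single form $\iota_{\pi^k}\mu$, where $2k$ is the
rank of $\pi$ along the loop. This form is smooth on the whole manifold, and
along the loop it is a volume form on the normal spaces. Its Lie derivative
gives a scalar differential equation whose solution is the formula (Section
\ref{sec:det}). Neither Liouville theorem is invoked, and we need no
algebroids, no splitting theorem, and not even the existence of symplectic
leaves. The same is true of the construction of the holonomy in Section
\ref{sec:hol}.

The second theorem is the Morita invariance of the modular class (Theorem
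\ref{thm:morita}). It is proved in \cite{GG} for locally unimodular manifolds,
by gluing invariant volume forms in the \v{C}ech cohomology of the sheaf of
Casimir functions. The general case is due to Crainic, \cite{Cr}, who deduces
it from the Morita invariance of algebroid representations and their
characteristic classes; see also \cite{Gi,KLW}. In Section \ref{sec:proof} we
write down a function on the dual pair whose Hamiltonian vector field projects
to both modular vector fields, and verify this by one computation.

The two contractions are not new. The forms $\iota_{\pi^k}\mu$ are, up to
constants, the components of the spinor $e^{\iota_\pi}\mu$ (cf.\ \cite{KS}),
and the powers $\pi^k$ enter the modular residues of Gualtieri and Pym,
\cite{GP}. For regular structures, the passage from $\mu$ to a transverse
volume form appears in \cite{We,AB}. The second contraction is Brylinski's
symplectic star operator, \cite{Br}. It is applied in \cite{GG} to
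\emph{invariant} volume forms, whereas we apply it to arbitrary ones, which
makes the gluing unnecessary. Ginzburg also outlines a direct proof of Morita
invariance in \cite[Remark 5.7]{Gi}. We have not been able to compare the
details of that outline with Section \ref{sec:proof}. It may use the same
function, and we claim no priority for it.

No result of \cite{GG} is used below. For background on Poisson manifolds, see
\cite{CFM}.

\section{The Linear Holonomy}
\label{sec:hol}

Let $(P,\pi)$ be a Poisson manifold. We write $X_f=\pi^{\#}df$, with the
convention $X_fg=\{f,g\}$. For $x\in P$, set
$$
K_x=\im\pi^{\#}_x\quad\text{and}\quad N_x=T_xP/K_x .
$$
Thus $N_x$ is the normal space to the symplectic leaf through $x$.

A smooth path $\alpha\colon[a,b]\to T^*P$ with projection $\gamma$ to $P$ is a
\emph{cotangent path} if $\pi^{\#}\alpha=\gamma'$. We call it a
\emph{cotangent loop} if, moreover, $\gamma(a)=\gamma(b)$. Extend $\alpha$ to
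a smooth family of closed one-forms $\ta_t$ with $\ta_t(\gamma(t))=\alpha(t)$.
(For $t$ in a short interval, use the differentials of functions that are
linear in a chart near $\gamma(t)$. Then patch by a partition of unity in
$t$.)

The curve $\gamma$ is an integral curve of $w_t=\pi^{\#}\ta_t$. Hence the flow
$\phi_t$ of $w_t$, with $\phi_a=\operatorname{id}$, is defined near
$\gamma(a)$ for all $t\in[a,b]$. Since $w_t$ is locally Hamiltonian, $\phi_t$
preserves $\pi$. In particular, the rank of $\pi$ is constant along $\gamma$,
and $\Phi_t=(d\phi_t)_{\gamma(a)}$ maps $K_{\gamma(a)}$ onto $K_{\gamma(t)}$.

\begin{Proposition}
\label{prop:hol}
The map $h(\alpha)\colon N_{\gamma(a)}\to N_{\gamma(b)}$ induced by $\Phi_b$
depends only on $\alpha$.
\end{Proposition}

\begin{Definition}[\cite{GG}]
We refer to $h(\alpha)$ as the \emph{linear holonomy} of $\alpha$.
\end{Definition}

\begin{proof}[Proof of Proposition \ref{prop:hol}]
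Let $\Psi_t$ be the linearized flow for another extension $\ta_t+\beta_t$. As
$\beta_t$ vanishes at $\gamma(t)$, the derivative of $\pi^{\#}\beta_t$ at this
point is $B_t=\pi^{\#}_{\gamma(t)}\circ D\beta_t$, which takes values in
$K_{\gamma(t)}$. The variational equations for $\Phi_t$ and $\Psi_t$, written
in any chart, give
$$
(\Phi_t^{-1}\Psi_t)'=\Phi_t^{-1}B_t\Psi_t .
$$
The right hand side takes values in $K_{\gamma(a)}$. Therefore
$\Phi_b^{-1}\Psi_b$ induces the identity on $N_{\gamma(a)}$.
\end{proof}

\section{The Determinant of the Holonomy}
\label{sec:det}

\subsection{The modular class and its integrals}
Let $\mu$ be a volume form on $P$. The \emph{modular vector field} $v_\mu$ is
defined by
\begin{equation}
\label{eq:mod}
L_{X_f}\mu=(v_\mu f)\,\mu .
\end{equation}
It is a Poisson vector field, and $v_{e^g\mu}=v_\mu-X_g$; see \cite{Ko,We}.
Its class $\modd(P)$ in the space $H^1_\pi(P)$ of Poisson vector fields modulo
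Hamiltonian ones is the \emph{modular class}. The manifold is
\emph{unimodular} if $\modd(P)=0$, and \emph{locally unimodular} if it is
covered by unimodular open sets. Since closed forms are locally exact,
\eqref{eq:mod} gives $L_{\pi^{\#}\beta}\mu=\beta(v_\mu)\,\mu$ for every closed
one-form $\beta$.

For a vector field $v$ and a cotangent path $\alpha$, put
\begin{equation}
\label{eq:int}
\int_\alpha v=\int_a^b\big\langle\alpha(t),v(\gamma(t))\big\rangle\,dt .
\end{equation}
(For the sign, see Remark \ref{rmk:sign1}.) We have
$\langle\alpha,X_g\rangle=-(g\circ\gamma)'$, so the integral over a loop
depends only on the class of $v$ modulo Hamiltonian vector fields.

\subsection{The determinant formula}

\begin{Theorem}[{\cite[Theorem 3.5]{GG}}]
\label{thm:main}
For every cotangent loop $\alpha$,
$$
\det h(\alpha)=\exp\bigg(\int_\alpha\modd(P)\bigg).
$$
\end{Theorem}

We prove a version for all cotangent paths. It rests on a fact from linear
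algebra, which is used again in Section \ref{sec:proof}.

\begin{Lemma}
\label{lemma:lin}
Let $\Omega$ be a volume form on a vector space $V$, let $K\subset V$ be a
subspace of dimension $r$, and let $0\neq Q\in\wedge^rK$. Then $\iota_Q\Omega$
is the pull-back of a volume form on $V/K$.
\end{Lemma}

\begin{proof}
In a basis $e_1,\ldots,e_d$ whose first $r$ vectors span $K$, the form
$\iota_Q\Omega$ is a non-zero multiple of $e_{r+1}^*\wedge\cdots\wedge e_d^*$.
\end{proof}

Let $2k$ be the rank of $\pi$ along $\gamma$. Define a smooth form on $P$ by
$$
\nu=\iota_{\pi^k}\mu ,\qquad\text{where}\quad
\pi^k=\pi\wedge\cdots\wedge\pi .
$$
At a point $x$ of rank $2k$, the bivector $\pi_x$ is a non-degenerate element
of $\wedge^2K_x$, so $\pi_x^k$ spans $\wedge^{2k}K_x$. By the lemma, $\nu_x$
is a volume form on $N_x$.

\begin{Proposition}
\label{prop:main}
For every cotangent path $\alpha$,
$$
h(\alpha)^*\nu_{\gamma(b)}=\exp\bigg(\int_\alpha v_\mu\bigg)\,\nu_{\gamma(a)} .
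$$
\end{Proposition}

For a loop, the left hand side is $\det h(\alpha)\cdot\nu_{\gamma(a)}$, and we
obtain Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Since $w_t$ preserves $\pi$,
$$
L_{w_t}\nu=\iota_{\pi^k}L_{w_t}\mu=\ta_t(v_\mu)\,\nu .
$$
Hence $c(t)=(\phi_t^*\nu)_{\gamma(a)}$ satisfies
$c'(t)=\langle\alpha(t),v_\mu(\gamma(t))\rangle\,c(t)$. Solving this equation
with $c(a)=\nu_{\gamma(a)}$ gives the assertion.
\end{proof}

\begin{Remark}
Up to a constant depending only on $k$, the form $\nu_x$ is the quotient of
$\mu_x$ by the Liouville form of the leaf. Thus Proposition \ref{prop:main} is
the formula for open paths given in \cite{GG}. If $P$ is not orientable, take
$\mu$ to be a positive density, that is, locally a volume form defined up to
sign. Then $v_\mu$ is still well defined, and the same proof computes
$|\det h(\alpha)|$.
\end{Remark}

\begin{Remark}
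\label{rmk:sign1}
The sign in \eqref{eq:int} is the one used in the proof of the theorem in
\cite{GG}. The definition of the integral in the arXiv version of that paper
has the opposite sign, and with it the exponent in Theorem \ref{thm:main} must
be negated. For example, take $\R^2$ with $\{x_1,x_2\}=x_1$ and
$\mu=dx_1\wedge dx_2$, so that $v_\mu=-\partial_{x_2}$. The constant loop
$\alpha=dx_2$ at the origin, $t\in[0,1]$, has $w_t=-x_1\partial_{x_1}$. Hence
$\det h(\alpha)=e^{-1}=e^{\langle\alpha,v_\mu\rangle}$.
\end{Remark}

\section{Morita Invariance of the Modular Class}

\subsection{Dual pairs}
Let $(W,\omega)$ be a symplectic manifold of dimension $2n$ with Poisson
tensor $\pi_W$. A \emph{full dual pair} is a diagram
$P_1\stackrel{\rho_1}{\leftarrow}W\stackrel{\rho_2}{\to}P_2$ of surjective
submersions in which $\rho_1$ is Poisson, $\rho_2$ is anti-Poisson, and
$\ker d\rho_1$ is the symplectic orthogonal complement of $\ker d\rho_2$. Two
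facts follow directly from the definition.
\begin{enumerate}
\item[(D1)] At each point, $\pi_W^{\#}\rho_1^*$ maps the cotangent space of
$P_1$ isomorphically onto $\ker d\rho_2$. The same holds with the indices
interchanged.
\item[(D2)] For $f\in C^\infty(P_1)$ and $g\in C^\infty(P_2)$, the Hamiltonian
vector field of $\rho_1^*f+\rho_2^*g$ projects to $X_f$ on $P_1$ and to $-X_g$
on $P_2$.
\end{enumerate}
A \emph{Morita equivalence}, \cite{Xu}, is a full dual pair whose two maps are
complete and have connected, simply connected fibers. Completeness will not be
used.

Let us say that vector fields $\xi_1$ on $P_1$ and $\xi_2$ on $P_2$ are
\emph{related} if there is a function $F$ on $W$ such that $X_F$ projects to
both $\xi_1$ and $\xi_2$.

\begin{Proposition}[Ginzburg--Lu, \cite{GL}]
\label{prop:E}
For a Morita equivalence, there is a unique isomorphism
$E\colon H^1_\pi(P_1)\to H^1_\pi(P_2)$ such that $E[\xi_1]=[\xi_2]$ whenever
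the Poisson vector fields $\xi_1$ and $\xi_2$ are related.
\end{Proposition}

This proposition serves only to define $E$. Its proof is recalled in Section
\ref{subsec:E}.

\subsection{The invariance theorem}

\begin{Theorem}[{\cite[Theorem 4.2]{GG}, \cite{Cr}}]
\label{thm:morita}
For any Morita equivalence between $P_1$ and $P_2$, we have
$E(\modd(P_1))=\modd(P_2)$. If $P_1$ is locally unimodular, then so is $P_2$.
\end{Theorem}

\begin{Corollary}
Of two Morita equivalent manifolds, either both are unimodular or neither is.
\end{Corollary}

\begin{Remark}
\label{rmk:sign2}
In \cite{GG}, the isomorphism is described by $(\rho_2)_*X_F=-\xi_2$. That
sign is appropriate when both maps are taken to be Poisson, because replacing
$\pi_2$ by $-\pi_2$ negates the modular vector field. With $\rho_2$
anti-Poisson, the sign must be as above; see Example \ref{exam:affine}.
\end{Remark}

\section{The proof of Theorem \ref{thm:morita}}
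\label{sec:proof}

In Section \ref{sec:det}, the multivector was invariant and the volume form
was not. Now the roles are reversed: we contract the invariant form $\omega^n$
with a multivector made from a volume form on $P_1$.

\subsection{A Hamiltonian for the modular vector fields}
Fix arbitrary volume forms $\mu_1$ on $P_1$ and $\mu_2$ on $P_2$, with modular
vector fields $v_1$ and $v_2$. Extend $\pi_W^{\#}$ to forms of all degrees
multiplicatively. By (D1), the multivector $\pi_W^{\#}(\rho_1^*\mu_1)$ spans
the top exterior power of $\ker d\rho_2$. By Lemma \ref{lemma:lin}, therefore,
\begin{equation}
\label{eq:u}
\iota_{\pi_W^{\#}(\rho_1^*\mu_1)}\,\omega^n=u\cdot\rho_2^*\mu_2
\end{equation}
for a smooth, nowhere vanishing function $u$ on $W$. Set $H=-\ln|u|$. (For
non-orientable manifolds, use positive densities. Then $u$ is defined locally
up to sign, $H$ is still global, and the computation below is local.)

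\begin{Proposition}
\label{prop:H}
For any full dual pair, $X_H$ projects to $v_1$ on $P_1$ and to $v_2$ on
$P_2$.
\end{Proposition}

\begin{proof}
Let $Z$ be the Hamiltonian vector field of $G=\rho_1^*f+\rho_2^*g$, and apply
$L_Z$ to \eqref{eq:u}. The field $Z$ preserves $\pi_W$ and $\omega$. By (D2)
and \eqref{eq:mod}, the left hand side gets multiplied by $\rho_1^*(v_1f)$,
and the right hand side by $-ZH-\rho_2^*(v_2g)$. Since $-ZH=X_HG$, this says
that
$$
X_H(\rho_1^*f+\rho_2^*g)=\rho_1^*(v_1f)+\rho_2^*(v_2g)
$$
for all $f$ and $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morita}]
By Proposition \ref{prop:H}, $v_1$ and $v_2$ are related, so $E[v_1]=[v_2]$.

For the second assertion, let $w\in W$ and suppose that $v_1=X_f$ near
$\rho_1(w)$. Near $w$, the Hamiltonian vector field of $H-\rho_1^*f$ is then
tangent to the $\rho_1$-fibers. By (D1), the differential of $H-\rho_1^*f$
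vanishes on $\ker d\rho_2$. Hence $H=\rho_1^*f+\rho_2^*g$ near $w$ for some
$g$, and $v_2=-X_g$ near $\rho_2(w)$ by (D2). As $\rho_2$ is onto, $P_2$ is
locally unimodular.
\end{proof}

\begin{Example}
\label{exam:affine}
Let $P_1=P_2=\R^2$, with the bracket and volume form of Remark
\ref{rmk:sign1}. This manifold is not locally unimodular. Take $W=\R^4$ with
Darboux coordinates $\{r,p\}=\{s,q\}=1$, and put $\rho_1=(qe^r,p)$ and
$\rho_2=(q,p+sq)$. This is a full dual pair with contractible fibers. Equation
\eqref{eq:u} gives $H=-r$ up to a constant, and $X_H=-\partial_p$ projects to
$v_\mu=-\partial_{x_2}$ under both maps.
\end{Example}

\subsection{The isomorphism $E$}
\label{subsec:E}
For completeness, we include the construction of \cite{GL}.

\begin{proof}[Proof of Proposition \ref{prop:E}]
Being related is a linear relation, and the situation is symmetric in $P_1$
and $P_2$ after $\omega$ is negated. So it is enough to show two things: every
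Poisson field $\xi_1$ is related to some Poisson field $\xi_2$, and any field
related to a Hamiltonian $\xi_1$ is Hamiltonian.

Write $\hat f=\rho_1^*f$. By (D1), the rule
$\theta(X_{\hat f})=-\rho_1^*(\xi_1f)$ defines a smooth one-form along the
$\rho_2$-fibers. A field $X_F$ projects to $\xi_1$ exactly when $dF$ restricts
to $\theta$. The form $\theta$ is closed on each fiber, since
$$
d\theta(X_{\hat f_1},X_{\hat f_2})
=\rho_1^*\big(\xi_1\{f_1,f_2\}-\{\xi_1f_1,f_2\}-\{f_1,\xi_1f_2\}\big)=0 .
$$
The fibers are connected and simply connected, so we may integrate $\theta$
along them, starting from a local section of $\rho_2$. The resulting primitive
is smooth, because a path in one fiber extends to a smooth family of paths in
the nearby fibers. Patching these primitives by a partition of unity on $P_2$,
we obtain $F$.

For $g\in C^\infty(P_2)$ and every $f$, we have
$$
\{\hat f,X_F\rho_2^*g\}
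=X_F\{\hat f,\rho_2^*g\}-\{\rho_1^*(\xi_1f),\rho_2^*g\}=0 .
$$
Thus $X_F\rho_2^*g$ is constant on the $\rho_2$-fibers, and $X_F$ projects to
a vector field $\xi_2$. This field is Poisson because $X_F$ is.

Finally, suppose that $X_F$ projects to $\xi_1=X_f$. Then $F-\hat f$ is
constant on the $\rho_2$-fibers, so $F=\rho_1^*f+\rho_2^*g$ for some $g$. By
(D2), $\xi_2=-X_g$.
\end{proof}

\begin{thebibliography}{CFM}

\bibitem[AB]{AB}
Abouqateb, A., Boucetta, M., The modular class of a regular Poisson manifold
and the Reeb invariant of its symplectic foliation, arXiv:math/0211405.

\bibitem[Br]{Br}
Brylinski, J.-L., A differential complex for Poisson manifolds,
\emph{J. Differential Geom.}, {\bf 28} (1988), 93--114.

\bibitem[CF]{CF}
Caseiro, R., Fernandes, R. L., The modular class of a Poisson map,
\emph{Ann. Inst. Fourier}, {\bf 63} (2013), 1285--1329.

\bibitem[Cr]{Cr}
Crainic, M., Differentiable and algebroid cohomology, van Est isomorphisms,
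and characteristic classes, \emph{Comment. Math. Helv.}, {\bf 78} (2003),
681--721.

\bibitem[CFM]{CFM}
Crainic, M., Fernandes, R. L., M\u{a}rcu\c{t}, I., \emph{Lectures on Poisson
geometry}, Graduate Studies in Math. 217, Amer. Math. Soc., 2021.

\bibitem[Gi]{Gi}
Ginzburg, V. L., Grothendieck groups of Poisson vector bundles,
\emph{J. Symplectic Geom.}, {\bf 1} (2001), 121--170; arXiv:math/0009124.

\bibitem[GG]{GG}
Ginzburg, V. L., Golubev, A., Holonomy on Poisson manifolds and the modular
class, \emph{Israel J. Math.}, {\bf 122} (2001), 221--242. We refer to the
version arXiv:math/9812153.

\bibitem[GL]{GL}
Ginzburg, V. L., Lu, J.-H., Poisson cohomology of Morita-equivalent Poisson
manifolds, \emph{IMRN} (1992), no.~10, 199--205.

\bibitem[GP]{GP}
Gualtieri, M., Pym, B., Poisson modules and degeneracy loci,
\emph{Proc. London Math. Soc.}, {\bf 107} (2013), 627--654.

\bibitem[KS]{KS}
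Kosmann-Schwarzbach, Y., Poisson manifolds, Lie algebroids, modular classes:
a survey, \emph{SIGMA}, {\bf 4} (2008), 005.

\bibitem[KLW]{KLW}
Kosmann-Schwarzbach, Y., Laurent-Gengoux, C., Weinstein, A., Modular classes
of Lie algebroid morphisms, \emph{Transform. Groups}, {\bf 13} (2008),
727--755.

\bibitem[Ko]{Ko}
Koszul, J.-L., Crochet de Schouten--Nijenhuis et cohomologie,
\emph{Ast\'erisque}, hors s\'erie (1985), 257--271.

\bibitem[We]{We}
Weinstein, A., The modular automorphism group of a Poisson manifold,
\emph{J. Geom. Phys.}, {\bf 23} (1997), 379--394.

\bibitem[Xu]{Xu}
Xu, P., Morita equivalence of Poisson manifolds,
\emph{Comm. Math. Phys.}, {\bf 142} (1991), 493--509.

\end{thebibliography}

\end{document}
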